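\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{The change of variable formula with It\^o correction term:\\ the exact range of perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the solution to a stochastic heat equation at a fixed point in space. Burdzy and Swanson proved a change of variable formula in law for $g(F(t)+\xi(t),t)$ whose correction term is an It\^o integral. They assumed that $g$ has nine space derivatives and that $\xi$ is $C^1$ and independent of $F$, and they conjectured that bounded variation of $\xi$ is enough. We prove the conjecture for $g\in C^{2,1}$ and for every adapted $\xi$. We then find the exact range of the formula for perturbations of finite $p$-variation. It is $p<2$ for independent $\xi$ and $p<4/3$ for adapted $\xi$. For arbitrary $\xi$ and $g\in C^{2+\alpha,1}$, it is $p<4/3$ and $\alpha>p/2$. We also give a necessary and sufficient condition on a continuous independent $\xi$, with no assumption on its variation, for the formula to hold for all smooth $g$.
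\end{abstract}

\section{Introduction}

The classical It\^o formula needs two continuous derivatives in space and one in time, and it allows any continuous adapted process of bounded variation to be added to the underlying martingale. Burdzy and Swanson \cite{BS} found a counterpart for a process with quartic variation, in which the correction term is itself an It\^o integral. Their hypotheses are much stronger than the classical ones. We show that the classical hypotheses suffice, and we determine how rough the added process may be; see Theorems \ref{T:main} and \ref{T:indep} and Corollary \ref{C:range}.

Let $W$ be a space--time white noise with respect to a filtration $\{\cF_t\}$. Thus the noise up to time $t$ is $\cF_t$-measurable, and the noise after time $t$ is independent of $\cF_t$. With $G(y,t)=(2\pi t)^{-1/2}e^{-y^2/2t}$, the process
\[
F(t)=\int_{\R\times[0,t]}G(y,t-r)\,W(dy\times dr)
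\]
is the value at the origin of the solution to $\partial_tu=\frac12\partial_x^2u+\dot W$ started from zero. It is continuous, centered and Gaussian, with covariance
\[
\rho(s,t)=(2\pi)^{-1/2}\bigl((s+t)^{1/2}-|t-s|^{1/2}\bigr).
\]
We study $X=F+\xi$, where $\xi$ is always a continuous process. The case $cF+\xi$, $c\neq0$, reduces to this one by rescaling.

Put $t_j=j/n$ and $\Delta X_j=X(t_j)-X(t_{j-1})$, and let primes denote space derivatives. The midpoint sums and the alternating quadratic variation are
\begin{align*}
I_n^X(g',t)&=\sum_{j=1}^{\lfloor nt/2\rfloor}g'(X(t_{2j-1}),t_{2j-1})\bigl(X(t_{2j})-X(t_{2j-2})\bigr),\\
Q_n^X(t)&=\sum_{j=1}^{2\lfloor nt/2\rfloor}(-1)^j\Delta X_j^2 .
\end{align*}
Swanson \cite[Proposition 4.7]{S} proved that, for a constant $\kappa\approx1.029$ and $B_n=\kappa^{-1}Q_n^F$,
\begin{equation}\label{swanson}
(F,B_n)\to(F,B)\quad\text{in law in the Skorokhod space }D_{\R^2}[0,\infty),
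\end{equation}
where $B$ is a standard Brownian motion independent of $F$. We call the pair $(\xi,g)$ \emph{admissible} if
\[
(F,\xi,B_n,I_n^X(g',\cdot))\to(F,\xi,B,I)\quad\text{in law in }D_{\R^4}[0,\infty),
\]
where $B$ is independent of $(F,\xi)$ and $I$ satisfies the change of variable formula
\begin{equation}\label{formula}
g(X(t),t)=g(X(0),0)+\int_0^t\partial_tg(X(s),s)\,ds+I(t)+\frac\kappa2\int_0^tg''(X(s),s)\,dB(s).
\end{equation}

The main result of \cite{BS}, Corollary 6.4 there, gives admissibility under the following hypotheses. The process $\xi$ is independent of $F$ and is $C^1$ on $(0,\infty)$, with derivative bounded near $0$. The function $g$ has nine continuous space derivatives, and those of order at most four are differentiable in time. The authors conjectured that their results remain true for $\xi$ of bounded variation.

We write $g\in C^{2,1}$ if $g,g',g''$ are continuous on $\R\times[0,\infty)$ and $\partial_tg$ is continuous on $\R\times(0,\infty)$ and bounded on bounded sets. For $0<\alpha\le1$, we write $g\in C^{2+\alpha,1}$ if, in addition, $g''$ is $\alpha$-H\"older in $x$, uniformly on compact sets. For $\alpha=0$ this means $C^{2,1}$. Fix $p\geq1$ and $\alpha\in[0,1]$. Corollary \ref{C:range} decides whether $(\xi,g)$ is admissible for all $g\in C^{2+\alpha,1}$ and all $\xi$ of locally finite $p$-variation in a given class:
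\begin{center}
\begin{tabular}{ll}
class of $\xi$ & necessary and sufficient condition\\ \hline
independent of $F$ & $p<2$\\
adapted to $\{\cF_t\}$ & $p<4/3$\\
arbitrary & $p<4/3$ and $\alpha>p/2$
\end{tabular}
\end{center}
The case $p=1$ proves the conjecture. Its trapezoid version is Corollary \ref{C:trap}.

The first two exponents can be seen in the identity
\begin{equation}\label{square}
Q_n^X(t)-Q_n^F(t)=2\sum_{j=1}^{2\lfloor nt/2\rfloor}(-1)^j\Delta F_j\Delta\xi_j+Q_n^\xi(t).
\end{equation}
The last term accounts for the exponent $2$. Without independence, the mixed sum must be compared with the quartic variation of $F$, and $4/3$ is the exponent conjugate to $4$. The condition $\alpha>p/2$ is Young's condition for integrating an $\alpha$-H\"older function of $\xi$ against $B$. Independence matters even for Brownian perturbations: an independent Brownian motion may be added to $F$, but an $\{\cF_t\}$-Brownian motion can make the sums diverge (Examples \ref{ex:fbm} and \ref{ex:bm}).

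For independent $\xi$ we can drop the variation hypothesis altogether. For $f\in C^\infty(\R)$, let
\begin{equation}\label{Rxi}
R_n^\xi(f,t)=\sum_{\substack{1\le m\le nt\\ m\text{ odd}}}\bigl\{f(\xi(t_{m+1}))-f(\xi(t_{m-1}))-f'(\xi(t_m))(\xi(t_{m+1})-\xi(t_{m-1}))\bigr\}
\end{equation}
be the error in the ordinary chain rule for the midpoint sums of $\xi$ alone. Theorem \ref{T:indep} states that $(\xi,g)$ is admissible for all smooth $g$ if and only if, for all $T$ and $f$,
\[
n^{-1/2}\sum_{j\le nT}\Delta\xi_j^2\to0\qquad\text{and}\qquad R_n^\xi(f,\cdot)\to0\ \text{ in }L^\infty[0,T]\cap H^{1/4}[0,T],
\]
both in probability. The Sobolev norm cannot be omitted (Example \ref{ex:spikes}). This characterization concerns smooth $g$, and we do not claim that its conditions always suffice for $g\in C^{2,1}$. They do suffice when the sums $\sum\Delta\xi_j^2$ are bounded in probability, and when $\xi$ is a fractional Brownian motion.

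The closest results after \cite{BS} concern Gaussian integrators. Nourdin and R\'eveillac \cite{NR} independently obtained the formula at a fixed time for fractional Brownian motion with Hurst parameter $1/4$. Harnett and Nualart \cite{HN} obtained the functional version for a class of Gaussian processes defined by covariance bounds. Both papers use Malliavin calculus and assume nine derivatives. Limit theorems for unweighted sums were transferred to weighted sums by Corcuera, Nualart and Podolskij \cite{CNP} in the Young regime, and by Liu and Tindel \cite{LT} for controlled rough paths.

Our proof uses (\ref{swanson}) but avoids high order expansions of $g$. We condition each local error on the past, so that the intervening noise smooths $g$. The martingale decompositions that exploit this go back to McLeish \cite{M}. They are close in spirit to L\^e's stochastic sewing lemma \cite{L} and to its extension by Matsuda and Perkowski \cite{MP}, who condition on the remote past to treat Riemann sums for fractional Brownian motion. For anticipating $\xi$ we use Young's argument \cite{Y}, in the nonlinear form found in \cite{CG}.

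\section{Preliminaries}

\subsection{Notation}

The letters $C$ and $c$ denote positive constants that do not depend on $n$. We write $A_n\approx A_n'$ if $A_n-A_n'\to0$ uniformly on compacts in probability (ucp). The norm of $L^q(P)$ is $\|\cdot\|_q$, and $|z|_{p,J}$ is the $p$-variation seminorm of a path $z$ on an interval $J$. We set
\[
V_n^r(T)=\sum_{1\le j\le nT}|\Delta\xi_j|^r .
\]
A sum written $\sum_{m\le nt}$ runs over positive \emph{odd} integers $m$. If $A$ is a cadlag step function with $A(0)=0$, summation by parts gives
\begin{equation}\label{abel}
\sup_{t\le T}\Bigl|\int_{(0,t]}\varphi\,dA\Bigr|\le\Bigl(\sup_{[0,T]}|\varphi|+|\varphi|_{1,[0,T]}\Bigr)\sup_{[0,T]}|A|.
\end{equation}

Our conclusions depend only on the joint law of $(F,\xi)$. When $\xi$ is independent of $F$, we therefore assume that it is independent of $W$ and that its whole path is $\cF_0$-measurable.

\subsection{Splitting the error}

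For $f\in C^2(\R)$, a path $Y$ and an integer $m\ge1$, define
\[
e_m(f,Y)=f(Y(t_{m+1}))-f(Y(t_{m-1}))-f'(Y(t_m))\bigl(Y(t_{m+1})-Y(t_{m-1})\bigr).
\]
With $D_f(x,y)=\int_x^y(y-z)f''(z)\,dz$, we have
\begin{equation}\label{edges}
e_m(f,Y)=D_f(Y(t_m),Y(t_{m+1}))-D_f(Y(t_m),Y(t_{m-1})).
\end{equation}
In particular, $e_m(f,Y)$ depends only on the values of $f''$ between the three points involved.

For $g\in C^{2,1}$, write $g_m=g(\cdot,t_m)$ and $R_n^X(g,t)=\sum_{m\le nt}e_m(g_m,X)$, in agreement with (\ref{Rxi}). For odd $m$, the increment of $g(X(t),t)$ over $[t_{m-1},t_{m+1}]$ is the sum of one term of $I_n^X$, one term of $R_n^X$, and
\[
\int_{t_{m-1}}^{t_m}\partial_tg(X(t_{m-1}),s)\,ds+\int_{t_m}^{t_{m+1}}\partial_tg(X(t_{m+1}),s)\,ds .
\]
By continuity and bounded convergence,
\begin{equation}\label{telescope}
I_n^X(g',t)+R_n^X(g,t)\approx g(X(t),t)-g(X(0),0)-\int_0^t\partial_tg(X(s),s)\,ds .
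\end{equation}

Freezing one of the two components of $X$ at each midpoint gives the exact identity
\begin{equation}\label{split}
R_n^X(g,\cdot)=U_n+S_n+L_n,
\end{equation}
where
\begin{gather*}
U_n(t)=\sum_{m\le nt}e_m(g_m,F+\xi(t_m)),\qquad
S_n(t)=S_n(g,t)=\sum_{m\le nt}e_m(g_m,F(t_m)+\xi),\\
L_n(t)=\sum_{m\le nt}(\ell_{m+1}-\ell_m),
\end{gather*}
and, for $m$ odd and $j\in\{m,m+1\}$,
\begin{equation}\label{ell}
\ell_j=\psi_j(F(t_j))-\psi_j(F(t_{j-1})),\qquad \psi_j(x)=g_m(x+\xi(t_j))-g_m(x+\xi(t_{j-1})).
\end{equation}
The Lipschitz constant of $\psi_j$ is at most $\|g''\|_\infty|\Delta\xi_j|$. Hence
\begin{equation}\label{crude}
\sup_{[0,T]}\bigl(|S_n|+|L_n|\bigr)\le\|g''\|_\infty\sum_{j\le nT+1}|\Delta\xi_j|\bigl(|\Delta\xi_j|+|\Delta F_j|\bigr).
\end{equation}

On the event $\sup_{[0,T+1]}|F|+\sup_{[0,T+1]}|\xi|<L$, the sums above, up to time $T$, involve $g$ only on $[-L,L]\times[0,T+1]$. When proving convergence in probability, we may thus multiply $g$ by a smooth cutoff and assume that it has compact support.

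\subsection{A criterion for admissibility}

Let $h(t)=g''(X(t),t)$ and $h_N(t)=h(\lfloor Nt\rfloor/N)$, and define
\[
J_n^N(t)=\frac12\sum_{m\le nt}h_N(t_m)(\Delta F_{m+1}^2-\Delta F_m^2).
\]
We write $A_n\simeq J_n$ if, for all $T,\delta>0$,
\[
\lim_{N\to\infty}\limsup_{n\to\infty}P\Bigl(\sup_{[0,T]}|A_n-J_n^N|>\delta\Bigr)=0 .
\]
If $A_n\simeq J_n$, then $A_n'\simeq J_n$ holds if and only if $A_n'\approx A_n$.

\begin{lemma}\label{L:crit}
Let $g\in C^{2,1}$. The pair $(\xi,g)$ is admissible if and only if $R_n^X(g,\cdot)\simeq J_n$. For finitely many admissible pairs, the convergence holds jointly, with a single Brownian motion independent of $F$ and all the perturbations.
\end{lemma}

\begin{proof}
Let $\Psi$ be bounded and continuous on $D_\R[0,\infty)$. By (\ref{swanson}), $E[\Lambda\Psi(B_n)]\to E\Lambda\,E\Psi(B)$ when $\Lambda$ is a bounded continuous function of $F$. By density this holds for every integrable function of $F$. Since $B_n$ is a function of $F$, conditioning extends it to every integrable $\Lambda$. Thus $(F,\xi,B_n)\to(F,\xi,B)$ with $B$ independent of $(F,\xi)$, whatever the dependence between $F$ and $\xi$.

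For fixed $N$, up to an error that tends to zero ucp, $J_n^N$ is a finite combination of increments of $B_n$ on each compact interval. It therefore converges, jointly with $(F,\xi,B_n)$, to $\frac\kappa2\int_0^\cdot h_N\,dB$. These integrals tend ucp to $\frac\kappa2\int_0^\cdot h\,dB$ as $N\to\infty$. If $R_n^X\simeq J_n$, it follows that
\begin{equation}\label{Rconv}
(F,\xi,B_n,R_n^X)\to\Bigl(F,\xi,B,\frac\kappa2\int_0^\cdot h\,dB\Bigr),
\end{equation}
which is equivalent to admissibility by (\ref{telescope}). The same argument applies to several pairs at once. Conversely, (\ref{Rconv}) gives $R_n^X-J_n^N\to\frac\kappa2\int_0^\cdot(h-h_N)\,dB$ in law, and hence $R_n^X\simeq J_n$.
\end{proof}

We note two consequences. First,
\begin{equation}\label{x2}
(\xi,x^2)\text{ is admissible if and only if }Q_n^X\approx Q_n^F.
\end{equation}
Second, if $\xi$ takes finitely many values $z$ in the space of paths, and each $(z,g)$ is admissible, then so is $(\xi,g)$.

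\subsection{A family of Gaussian processes}\label{S:gauss}

To cover fractional perturbations, we prove the basic estimates for a general index $H\in(0,1/2)$. Let $Y(t)=\int_{\R\times[0,t]}k(y,t-r)\,W(dy\times dr)$, where the kernel $k$ is such that $Y$ has covariance
\[
\rho_H(s,t)=a\bigl((s+t)^{2H}-|t-s|^{2H}\bigr),\qquad a>0 .
\]
The kernel $k(y,t)=y^{-H}e^{-yt}1_{\{y>0\}}$ has this property for every $H$. The process $F$ is an example with $H=1/4$. By concavity, $\|Y(t)-Y(s)\|_2^2\le2a|t-s|^{2H}$.

Given $\cF_r$, the process $Y$ after time $r$ is Gaussian with covariance $\rho_H(s-r,t-r)$. Its conditional mean is therefore a centered Gaussian process with covariance
\begin{equation}\label{meancov}
a\bigl((s+t)^{2H}-(s+t-2r)^{2H}\bigr),\qquad s,t\ge r .
\end{equation}

We also use the decomposition of Lei and Nualart \cite{LN}: there is a centered Gaussian process $\eta$, with absolutely continuous paths on $[0,\infty)$, whose covariance is $a(s^{2H}+t^{2H}-(s+t)^{2H})$. If $\eta$ is independent of $Y$, then $Y+\eta$ is a multiple of fractional Brownian motion with Hurst parameter $H$.

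\section{Conditional expectations}

Let $Y$ be as in Section \ref{S:gauss}. For $0\le k\le m+1$, put
\[
\Phi_{m,k}(f,y)=E[e_m(f,Y+y)\mid\cF_{t_k}].
\]
We take the version obtained by integrating against the conditional Gaussian law. It is defined for all $f$ and $y$ at once, so $\cF_{t_k}$-measurable $f$ and $y$ may be substituted.

\begin{lemma}\label{L:cond}
There are nonnegative random variables $\Theta_{m,k}$, bounded in each $L^q$, $q<\infty$, uniformly in $n,m,k$, such that for all $f\in C^2(\R)$ with $\|f''\|_\infty\le1$ and all $y,y'$,
\begin{align}
|\Phi_{m,k}(f,y)|&\le n^{-2H}(m-k+2)^{-2}\,\Theta_{m,k},\label{cond1}\\
|\Phi_{m,k}(f,y)-\Phi_{m,k}(f,y')|&\le n^{-H}(m-k+2)^{-2}\,\Theta_{m,k}|y-y'|.\label{cond2}
\end{align}
Moreover, if $\psi$ is $1$-Lipschitz and $0\le k\le m$, then
\begin{equation}\label{cond3}
\bigl\|E[\psi(Y(t_m))-\psi(Y(t_{m-1}))\mid\cF_{t_k}]\bigr\|_2\le Cn^{-H}(m-k+1)^{H-1}.
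\end{equation}
\end{lemma}

\begin{proof}
Let $l=m-k$. If $l\le1$, the claims follow from the moments of $\Delta Y_j$ and the bounds
\[
|e_m(f,Y+y)|\le\Delta Y_m^2+\Delta Y_{m+1}^2,\qquad|\partial_ye_m(f,Y+y)|\le2(|\Delta Y_m|+|\Delta Y_{m+1}|).
\]

Suppose $l\ge2$, and set $\tau=l/n$. Given $\cF_{t_k}$, the variables $\tilde Y_i=\tau^{-H}Y(t_{m+i})$, $i=-1,0,1$, are Gaussian, with means $\mu_i$ and variances $v_i=a(2+2i/l)^{2H}\ge a$. In the conditional covariance $\gamma$ of $\tilde Y_0$ and $\tilde Y_1-\tilde Y_{-1}$, the singular parts of $\rho_H$ cancel:
\begin{equation}\label{gamma}
\gamma=a\bigl((2+1/l)^{2H}-(2-1/l)^{2H}\bigr)=\tfrac12(v_1-v_{-1})+O(l^{-3}).
\end{equation}
By (\ref{meancov}), $E\mu_i\mu_j=\varphi((i+j)/l)$, where $\varphi(x)=a((2m/l+x)^{2H}-(2+x)^{2H})$. Since $m\geq l$, the second and fourth derivatives of $\varphi$ are uniformly bounded on $[-1,1]$. Now $E(\mu_{\pm1}-\mu_0)^2$ is a second difference of $\varphi$ with step $1/l$, and $E(\mu_1-2\mu_0+\mu_{-1})^2$ is a fourth difference. Writing $z_i=(\mu_i,v_i)$ and $d_\pm=z_{\pm1}-z_0$, we obtain
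\begin{equation}\label{dpm}
\|d_\pm\|_q\le C_ql^{-1},\qquad\|d_++d_-\|_q\le C_ql^{-2}.
\end{equation}

Let $\tilde f(x)=\tau^{-2H}f(y+\tau^Hx)$, so that $\|\tilde f''\|_\infty\le1$, and let $u(\cdot,v)=\tilde f*G(\cdot,v)$. Then $u_v=\frac12u_{xx}$. Every derivative of $u$ of order at least two is bounded on $\R\times[a,\infty)$, by a constant that depends only on $a$ and the order. Gaussian integration by parts and (\ref{gamma}) give
\begin{align}
\tau^{-2H}\Phi_{m,k}(f,y)&=u(z_1)-u(z_{-1})-u_x(z_0)(\mu_1-\mu_{-1})-\gamma u_{xx}(z_0)\label{Phi}\\
&=u(z_1)-u(z_{-1})-\nabla u(z_0)\cdot(z_1-z_{-1})+O(l^{-3}).\notag
\end{align}
Expand $u(z_{\pm1})$ about $z_0$. The quadratic terms leave $\frac12D^2u(z_0)(d_+-d_-,d_++d_-)$. So (\ref{Phi}) is bounded in absolute value by
\[
C\bigl(|d_+-d_-||d_++d_-|+|d_+|^3+|d_-|^3+l^{-3}\bigr).
\]
This random variable does not depend on $f$ or $y$, and its $L^q$ norm is $O(l^{-3})$ by (\ref{dpm}). Since $\tau^{2H}l^{-3}\le n^{-2H}l^{-2}$, we have (\ref{cond1}). The quantity $\tau^{-H}\partial_y\Phi_{m,k}(f,y)$ is given by (\ref{Phi}) with $u_x$ in place of $u$, so the same argument proves (\ref{cond2}).

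Finally, the conditional expectation in (\ref{cond3}) is at most $\tau^H(|\mu_0-\mu_{-1}|+|v_0^{1/2}-v_{-1}^{1/2}|)$ in absolute value, and (\ref{dpm}) applies again.
\end{proof}

\section{Maximal inequalities}

\begin{prop}\label{P:max}
Let $q\ge2$, let $\mathcal M$ be a finite set of positive integers, and let $m\mapsto i(m)\in\{0,\dots,m\}$ take at most $K$ values on $\mathcal M$. For $m\in\mathcal M$, let $f_m$ be an $\cF_{t_{i(m)}}$-measurable $C^2$ function with $\|f_m''\|_\infty\le1$. If $\zeta$ is an adapted process, then
\[
\max_j\Bigl|\sum_{m\in\mathcal M,\,m\le j}e_m(f_m,Y+\zeta(t_m))\Bigr|\le\Lambda+n^{-H}\sum_{k=1}^{\max\mathcal M}\Theta_k|\Delta\zeta_k|,
\]
where $\|\Lambda\|_q\le Cn^{-2H}(|\mathcal M|^{1/2}+K)$, $\|\Theta_k\|_q\le C$, and $C$ depends only on $q$, $H$ and $a$.
\end{prop}

\begin{proof}
Write $\zeta_k=\zeta(t_k)$ and $\Phi_{m,k}(y)=\Phi_{m,k}(f_m,y)$. The $m$th summand is $\Phi_{m,m+1}(\zeta_m)$. Advancing the conditioning time and the argument in turn, we find that it equals
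\begin{equation}\label{ladder}
\Phi_{m,i(m)}(\zeta_{i(m)})+\sum_{k=i(m)}^m\bigl\{\Phi_{m,k+1}(\zeta_k)-\Phi_{m,k}(\zeta_k)\bigr\}+\sum_{k=i(m)+1}^m\bigl\{\Phi_{m,k}(\zeta_k)-\Phi_{m,k}(\zeta_{k-1})\bigr\}.
\end{equation}
By (\ref{cond1}), the $L^q$ norms of the first terms add up to at most $CKn^{-2H}$.

The $k$th term of the first sum is $\cF_{t_{k+1}}$-measurable and has conditional mean zero given $\cF_{t_k}$. For a fixed lag $l=m-k$, these terms are therefore martingale differences in $m$. Their $L^q$ norms are at most $Cn^{-2H}(l+1)^{-2}$. By the Burkholder--Davis--Gundy and Minkowski inequalities, the maximum of their partial sums has $L^q$ norm at most $Cn^{-2H}(l+1)^{-2}|\mathcal M|^{1/2}$. Summing over $l$ gives the bound on $\Lambda$.

For the last sum in (\ref{ladder}), use (\ref{cond2}) and put $\Theta_k=\sum_{l\ge0}(l+2)^{-2}\Theta_{k+l,k}$.
\end{proof}

Under independence, the bound on $L_n$ in (\ref{crude}) can be much improved. The proof follows that of McLeish's inequality \cite{M}.

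\begin{lemma}\label{L:mixed}
Let $g\in C^{2,1}$ and let $\xi$ be independent of $F$. If
\begin{equation}\label{condA}
n^{-1/2}V_n^2(T)\to0\quad\text{in probability for every }T,
\end{equation}
then $L_n\approx0$.
\end{lemma}

\begin{proof}
Assume that $g$ has compact support. By conditioning, it is enough to prove that
\begin{equation}\label{mixed}
\Bigl\|\sup_{[0,T]}|L_n|\Bigr\|_2\le Cn^{-1/4}V^{1/2},\qquad V=V_n^2(T+1),
\end{equation}
for deterministic $\xi$, with $C$ independent of $\xi$.

Let $E_k=E[\,\cdot\mid\cF_{t_k}]$ for $k\ge0$ and $E_k=0$ for $k<0$. Then $\ell_j=\sum_{l\ge0}D_{j,l}$, where the terms $D_{j,l}=(E_{j-l}-E_{j-l-1})\ell_j$ are orthogonal. Put $\sigma_l^2=\sum_{j\le nT+1}\|D_{j,l}\|_2^2$. Doob's inequality, applied to $\sum_j(-1)^jD_{j,l}$ for each $l$, bounds the left side of (\ref{mixed}) by $2\sum_l\sigma_l$. By (\ref{ell}) and (\ref{cond3}),
\[
\sum_{l\ge r}\sigma_l^2=\sum_{j\le nT+1}\|E_{j-r}\ell_j\|_2^2\le Cn^{-1/2}(r+1)^{-3/2}V.
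\]
The Cauchy--Schwarz inequality on the blocks $2^i\le l+1<2^{i+1}$ now gives
\[
\sum_l\sigma_l\le Cn^{-1/4}V^{1/2}\sum_{i\ge0}2^{i/2}2^{-3i/4},
\]
which proves (\ref{mixed}).
\end{proof}

\section{The change of variable formula}

We first show that $U_n$ produces the It\^o integral.

\begin{prop}\label{P:frozen}
Let $g\in C^{2,1}$. Then $U_n\simeq J_n$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\xi$ is independent of $F$;
\item[(ii)] $\xi$ is adapted, and $V_n^{4/3}(T)\to0$ in probability for every $T$;
\item[(iii)] $\xi$ has locally finite $p$-variation, and $g\in C^{2+\alpha,1}$ with $\alpha>p/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $g$ has compact support, and fix a positive integer $T$.

\emph{Cases} (i) \emph{and} (ii). Fix $\eps>0$. Define $f_m$ by requiring that $f_m(0)=f_m'(0)=0$ and that $f_m''$ be the truncation to $[-\eps,\eps]$ of $g_m''-h_N(t_m)$. This function is $\cF_{t_{i(m)}}$-measurable, where $i(m)=\lceil n\lfloor Nt_m\rfloor/N\rceil\le m$. For $m\le nT$, the index $i(m)$ takes at most $NT+1$ values.

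Let $\Omega_{n,N}$ be the event that $|g_m''(x)-h_N(t_m)|\le\eps$ whenever $m\le nT$ and $|x-X(t_m)|\le|\Delta F_m|+|\Delta F_{m+1}|$. By uniform continuity, $\lim_N\liminf_nP(\Omega_{n,N})=1$. On this event, (\ref{edges}) gives
\[
U_n(t)-J_n^N(t)=\sum_{m\le nt}e_m(f_m,F+\xi(t_m)),\qquad t\le T .
\]
In case (i), apply Proposition \ref{P:max} to $\eps^{-1}f_m(\cdot+\xi(t_m))$ with $\zeta=0$. In case (ii), apply it to $\eps^{-1}f_m$ with $\zeta=\xi$ and $q=4$, and note that
\[
n^{-1/4}\sum_{k\le nT}\Theta_k|\Delta\xi_k|\le\Bigl(\frac1n\sum_{k\le nT}\Theta_k^4\Bigr)^{1/4}V_n^{4/3}(T)^{3/4}\to0
\]
in probability. In both cases $\|\Lambda\|_2\le C(T^{1/2}+n^{-1/2}(NT+1))$. Therefore
\[
\limsup_N\limsup_nP\Bigl(\sup_{[0,T]}|U_n-J_n^N|>\delta\Bigr)\le CT\eps^2/\delta^2,
\]
and we let $\eps\to0$.

\emph{Case} (iii). Choose $\alpha'<\alpha$ and $\beta<1/2$ with $\theta=\alpha'/p+\beta>1$. Let $\mathcal K$ be a compact subset of $C[0,T]$ on which the uniform norm and the $p$-variation are bounded by some $L$. By tightness, $\mathcal K$ can be chosen with $P(\xi\notin\mathcal K)$ as small as we wish. Write $U_n^z$ and $J_n^{N,z}$ for the sums formed with a path $z$ in place of $\xi$.

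Let $Z_n(y,t)=\sum_{m\le nt}e_m(g_m,F+y)$ at grid points $t$, and interpolate linearly in $t$. Applying Proposition \ref{P:max} to $g_m(\cdot+y)-g_m(\cdot+y')$, with $\zeta=0$ and $i(m)=0$, gives
\[
\|Z_n(y,t)-Z_n(y,s)-Z_n(y',t)+Z_n(y',s)\|_q\le C_q|y-y'|^\alpha|t-s|^{1/2}
\]
for every $q\geq2$. This holds first at grid points and then, by interpolation, for all $s,t$. Apply Kolmogorov's criterion in $y$, and then in $t$ to the resulting process with values in a H\"older space. We obtain random variables $K_n$, with $\sup_nEK_n<\infty$, such that
\begin{equation}\label{rect}
|Z_n(y,t)-Z_n(y,s)-Z_n(y',t)+Z_n(y',s)|\le K_n|y-y'|^{\alpha'}|t-s|^\beta
\end{equation}
for $|y|,|y'|\le L$ and $s,t\le T$.

For $z\in\mathcal K$ and grid points $s<t$, put $\Xi_z(s,t)=Z_n(z(t),t)-Z_n(z(t),s)$. Then $U_n^z(t)=\sum_{0<t_j\le t}\Xi_z(t_{j-1},t_j)$. By (\ref{rect}), for $s<u<t$,
\[
|\Xi_z(s,u)+\Xi_z(u,t)-\Xi_z(s,t)|\le K_n|z|_{p,[s,t]}^{\alpha'}(t-s)^\beta=:K_n\omega(s,t)^\theta .
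\]
H\"older's inequality shows that $\omega$ is superadditive. From a partition of $[s,t]$ with $r$ interior points, one point can thus be removed at a cost of at most $K_n(2\omega(s,t)/r)^\theta$. Removing all of them gives
\[
|U_n^z(t)-U_n^z(s)-\Xi_z(s,t)|\le CK_n\omega(s,t)^\theta .
\]
Let $M\le n$, and cut $[0,t]$ at grid points into at most $M$ intervals of length at most $2T/M$. By H\"older's inequality, the sum of $\omega^\theta$ over these intervals is at most $CM^{1-\theta}$. Comparing $\Xi_z$ with $\Xi_{z'}$ on each interval by (\ref{rect}), we find that, simultaneously for all $z,z'\in\mathcal K$,
\begin{equation}\label{equi}
\sup_{[0,T]}|U_n^z-U_n^{z'}|\le CK_n\bigl(M^{1-\theta}+M^{1-\beta}\|z-z'\|_\infty^{\alpha'}\bigr).
\end{equation}

Choose a finite $\eps$-net in $\mathcal K$, and let $\zeta$ be the first point of the net that is nearest to $\xi$. On $\{\xi\in\mathcal K\}$, write
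\[
U_n^\xi-J_n^{N,\xi}=(U_n^\xi-U_n^\zeta)+(U_n^\zeta-J_n^{N,\zeta})+(J_n^{N,\zeta}-J_n^{N,\xi}).
\]
The first difference is controlled by (\ref{equi}). The second is negligible by case (i), applied to each point of the net. As $n\to\infty$, the third converges in law to the integral against $B$ of a process that is independent of $B$ and bounded by $C\eps^\alpha$ on $\{\xi\in\mathcal K\}$. Hence
\[
\limsup_N\limsup_nP\Bigl(\sup_{[0,T]}|U_n-J_n^N|>\delta\Bigr)\le P(\xi\notin\mathcal K)+\frac C\delta\bigl(M^{1-\theta}+M^{1-\beta}\eps^{\alpha'}+\eps^\alpha\bigr).
\]
Let $\eps\to0$, then $M\to\infty$, and finally enlarge $\mathcal K$.
\end{proof}

Combining case (i) with (\ref{split}) and Lemmas \ref{L:crit} and \ref{L:mixed} gives the following reduction.

\begin{corollary}\label{C:reduce}
Let $\xi$ be independent of $F$ and satisfy (\ref{condA}), and let $g\in C^{2,1}$. Then $(\xi,g)$ is admissible if and only if $S_n(g,\cdot)\approx0$.
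\end{corollary}

\begin{theorem}\label{T:main}
Let $\xi$ be a continuous process and $g\in C^{2,1}$. The pair $(\xi,g)$ is admissible in each of the following cases:
\begin{enumerate}
\item[(i)] $\xi$ is independent of $F$, $V_n^2(T)$ is bounded in probability for every $T$, and $Q_n^\xi\approx0$;
\item[(ii)] $\xi$ is adapted, and $V_n^{4/3}(T)\to0$ in probability for every $T$;
\item[(iii)] $\xi$ has locally finite $p$-variation for some $p<4/3$, and $g\in C^{2+\alpha,1}$ with $\alpha>p/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (iii) allows any dependence between $\xi$ and $F$. In case (i), given the other hypotheses, the condition $Q_n^\xi\approx0$ is also necessary when $g(x)=x^2$. This follows from Corollary \ref{C:reduce}, since $S_n(x^2,\cdot)\approx Q_n^\xi$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:frozen} and Lemma \ref{L:crit}, it is enough to show that $S_n\approx0$ and $L_n\approx0$. We may assume that $g$ has compact support. In cases (ii) and (iii), $V_n^{4/3}(T)\to0$ in probability and $E\sum_{j\le nT}\Delta F_j^4\le CT$. The claim then follows from (\ref{crude}) and H\"older's inequality.

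In case (i), $L_n\approx0$ by Lemma \ref{L:mixed}. By (\ref{edges}) and uniform continuity,
\[
\sup_{t\le T}\Bigl|S_n(t)-\frac12\sum_{m\le nt}h_N(t_m)(\Delta\xi_{m+1}^2-\Delta\xi_m^2)\Bigr|\le\Bigl(\sup_{[0,T]}|h-h_N|+o(1)\Bigr)V_n^2(T+1),
\]
where $o(1)\to0$ almost surely as $n\to\infty$. For fixed $N$, the sum on the left tends to zero ucp because $Q_n^\xi\approx0$. Letting $N\to\infty$ gives $S_n\approx0$.
\end{proof}

The next result extends Corollary 4.6 of \cite{BS} and completes the proof of the conjecture.

\begin{corollary}\label{C:trap}
In each case of Theorem \ref{T:main},
\[
\sum_{j=1}^{\lfloor nt\rfloor}\frac{g'(X(t_{j-1}),t_{j-1})+g'(X(t_j),t_j)}2\,\Delta X_j\approx g(X(t),t)-g(X(0),0)-\int_0^t\partial_tg(X(s),s)\,ds .
\]
\end{corollary}

\begin{proof}
Let $\widehat R_n$ and $\widehat J_n^N$ be defined like $R_n^X$ and $J_n^N$, but with $m$ running over positive even integers. Changing the parity reverses the sign of an alternating sum of squared increments, up to its end terms. In particular, $\widehat J_n^N\approx-J_n^N$. The proofs of Proposition \ref{P:frozen} and Theorem \ref{T:main} apply to either parity, and they give $-\widehat R_n\simeq J_n$. Hence $R_n^X+\widehat R_n\approx0$. Up to end terms, the trapezoid sum is the average of the odd and even midpoint sums. Now use (\ref{telescope}) for both parities.
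\end{proof}

\begin{example}
The process $\xi(t)=-\min_{s\le t}F(s)$ is adapted and increasing. So (\ref{formula}) holds for the reflected process $F(t)-\min_{s\le t}F(s)$ and every $g\in C^{2,1}$. Taking $\xi=\eta$, as in Section \ref{S:gauss}, gives the formula on $[0,\infty)$, again for $g\in C^{2,1}$, for a multiple of fractional Brownian motion with Hurst parameter $1/4$.
\end{example}

\section{Independent perturbations}

For a complex cadlag step function $A$ with finitely many jumps in an interval $J=[s,t]$, define
\[
[A]_J^2=\iint_{J\times J}\frac{|A(v)-A(u)|^2}{|v-u|^{3/2}}\,du\,dv,\qquad\|A\|_J=\sup_J|A-A(s)|+[A]_J .
\]
Thus $[A]_J$ is the seminorm of $H^{1/4}(J)$. For any process $w$, the integral $\int_s^tA\,dw$ is a finite sum of increments.

If $\Gamma$ is a real symmetric matrix, then
\[
\sum_{i,j}A_i\overline{A_j}\,\Gamma_{ij}=\sum_i|A_i|^2\sum_j\Gamma_{ij}-\sum_{i<j}|A_i-A_j|^2\Gamma_{ij}.
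\]
Suppose that $K(u,v)=Ew(u)\overline{w(v)}$ is real and continuous, and smooth on $\{0<u<v\}$. Applying the identity to the increments of $w$ gives
\begin{equation}\label{energy}
\begin{split}
E\Bigl|\int_s^tA\,dw\Bigr|^2={}&\int_s^t|A(u)|^2\,d_u\{K(u,t)-K(u,s)\}\\
&-\iint_{s<u<v<t}|A(v)-A(u)|^2\,\partial_u\partial_vK(u,v)\,du\,dv ,
\end{split}
\end{equation}
provided that the integrals converge absolutely, as they do for all kernels used below.

Let $Z=F+\eta$, where $\eta$ is as in Section \ref{S:gauss} and is independent of $(F,\xi)$. The covariance of $Z$ is $r(u,v)=(2\pi)^{-1/2}(u^{1/2}+v^{1/2}-|v-u|^{1/2})$. Both $K=\rho$ and $K=r$ satisfy $K(u,0)=0$ and
\begin{equation}\label{signs}
\partial_uK(u,v)\ge0,\qquad-\partial_u\partial_vK(u,v)\ge c(v-u)^{-3/2},\qquad0<u<v .
\end{equation}
Hence (\ref{energy}) yields
\begin{equation}\label{lower}
E\Bigl|\int_0^TA\,dw\Bigr|^2\ge c[A]_{[0,T]}^2\qquad\text{for }w=F\text{ and for }w=Z .
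\end{equation}

The next lemma identifies the norm that governs $S_n$. The probability in its lower bound does not depend on the frequency $\lambda$, which will let us treat all frequencies together.

\begin{lemma}\label{L:twosided}
Fix $T>0$. For a step function $A$ as above and real $\lambda$ with $\lambda^4T\ge1$, let
\[
M=\sup_{t\le T}\Bigl|\int_{(0,t]}e^{i\lambda Z}\,dA\Bigr| .
\]
There are constants $C$ and $c$, depending only on $T$, such that
\[
EM\le C(1+|\lambda|)^8\|A\|_{[0,T]},\qquad P\bigl(M\ge c(1+|\lambda|)^{-8}\|A\|_{[0,T]}\bigr)\ge c .
\]
\end{lemma}

\begin{proof}
We may assume that $A(0)=0$ and $\|A\|_{[0,T]}=1$.

\emph{Step 1: the upper bound for $\lambda=T=1$.} Put $w_\theta(t)=\exp(i\theta Z(t)+\theta^2r(t,t)/2)$. Its kernel is $K=e^{\theta^2r}$. For fixed $\theta$ and $0<u<v\le1$,
\[
|\partial_u\partial_vK(u,v)|\le C\bigl((v-u)^{-3/2}+u^{-1/2}(v-u)^{-1/2}\bigr).
\]
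The second term has integral at most $C(t-s)$ over $\{s<u<v<t\}$. Also, $K(\cdot,s)$ and $K(\cdot,t)$ have total variation at most $C(t-s)^{1/2}$ on $[s,t]$. By (\ref{energy}),
\begin{equation}\label{L2}
E\Bigl|\int_s^tA\,dw_\theta\Bigr|^2\le C\bigl([A]_{[s,t]}^2+(t-s)^{1/2}\bigr).
\end{equation}

Nelson's inequality \cite{N} states that $\|\sum_k(q-1)^{-k/2}\Lambda_k\|_q\le\|\sum_k\Lambda_k\|_2$ when $q\ge2$ and $\Lambda_k$ lies in the $k$th Wiener chaos. The $k$th chaos component of $w_\theta(t)$ is $\theta^k$ times that of $w_1(t)$. Therefore
\[
\Bigl\|\int_s^tA\,dw_1\Bigr\|_8\le\Bigl\|\int_s^tA\,dw_{\sqrt7}\Bigr\|_2 .
\]
The function $\omega(t)=t+[A]_{[0,t]}^2$ is continuous, strictly increasing and at most $2$, and $\omega(t)-\omega(s)\ge t-s+[A]^2_{[s,t]}$. So (\ref{L2}) gives
\[
E\Bigl|\int_s^tA\,dw_1\Bigr|^8\le C(\omega(t)-\omega(s))^2 .
\]
Kolmogorov's criterion, with $\omega$ as the time variable, bounds $\sup_t|\int_0^tA\,dw_1|$ in $L^8$. Let $M'=\sup_t|\int_{(0,t]}w_1\,dA|$. Since $\int_{(0,t]}w_1\,dA=A(t)w_1(t)-\int_0^tA\,dw_1$, we have $\|M'\|_8\le C$. By (\ref{abel}), $cM'\le M\le CM'$.

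\emph{Step 2: the lower bound for $\lambda=T=1$.} The mean of $\int_{(0,t]}w_1\,dA$ is $A(t)$, so $\|M'\|_2\ge\sup|A|$. The first chaos component of $\int_{(0,1]}w_1\,dA$ is $i\int_0^1(A(1)-A)\,dZ$, so $\|M'\|_2\ge c[A]_{[0,1]}$ by (\ref{lower}). Thus $\|M\|_2\ge c$ and $\|M\|_4\le C$. The Paley--Zygmund inequality gives $P(M\ge c)\ge c$.

\emph{Step 3: scaling.} The process $\lambda Z(\cdot)$ has the law of $Z(\lambda^4\cdot)$. We may therefore replace $(\lambda,T,A)$ by $(1,L,\tilde A)$, where $L=\lambda^4T\ge1$ and $\tilde A(t)=A(t/\lambda^4)$. Since $[\tilde A]_{[0,L]}=|\lambda|[A]_{[0,T]}$, we have $c\le\|\tilde A\|_{[0,L]}\le1+|\lambda|$.

Cover $[0,L]$ by at most $2L$ unit intervals $J\subset[0,L]$, so that any two points at distance at most $1/2$ lie in a common $J$. Let $M_J$ be the analogue of $M$ for integrals over initial segments of $J$. Then
\[
\tfrac12\max_JM_J\le M\le\sum_JM_J,\qquad\tfrac12\max_J\|\tilde A\|_J\le\|\tilde A\|_{[0,L]}\le CL^2\max_J\|\tilde A\|_J .
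\]
For the last inequality, bound the part $|u-v|>1/2$ of the double integral by $CL\sup|\tilde A|^2$. Since $Z$ has stationary increments and $|e^{iZ}|=1$, Steps 1 and 2 apply on each $J$. Summing the upper bounds proves the first claim. The lower bound on an interval that maximizes $\|\tilde A\|_J$ proves the second.
\end{proof}

\begin{theorem}\label{T:indep}
Let $\xi$ be a continuous process independent of $F$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(\xi,g)$ is admissible for every $g\in C^\infty(\R\times[0,\infty))$;
\item[(ii)] $(\xi,f)$ is admissible for every $f\in C^\infty(\R)$;
\item[(iii)] for every $T>0$ and $f\in C^\infty(\R)$,
\[
n^{-1/2}V_n^2(T)\to0\quad\text{and}\quad\|R_n^\xi(f,\cdot)\|_{[0,T]}\to0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that admissibility of $(\xi,x^2)$ implies (\ref{condA}). Let $T$ be an integer and $n$ be even. Let $A=(-1)^j\Delta\xi_j$ on $[t_{j-1},t_j)$. By (\ref{x2}) and (\ref{square}), $2\int_0^TA\,dF+Q_n^\xi(T)\to0$ in probability. Given $\xi$, this variable is Gaussian, so its conditional variance tends to zero in probability. By (\ref{lower}), so does $[A]_{[0,T]}^2$. Keeping only pairs of adjacent intervals in the double integral gives
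\[
[A]_{[0,T]}^2\ge cn^{-1/2}\sum_{j\le nT/2}\bigl(\xi(t_{2j})-\xi(t_{2j-2})\bigr)^2=cn^{-1/2}V_{n/2}^2(T).
\]
This proves (\ref{condA}).

We may now assume (\ref{condA}). By Corollary \ref{C:reduce}, admissibility of $(\xi,g)$ means that $S_n(g,\cdot)\approx0$. Every smooth function agrees, for $|x|\le L$, with a smooth function of period $4L$ in $x$. By localization, it is enough to consider functions with an arbitrary fixed period $2\pi/\lambda_0$. By linearity they may be complex. Let $\chi_k(x)=e^{ik\lambda_0x}$, and fix any $T\ge\lambda_0^{-4}$. Constants contribute nothing, so we take $k\ne0$.

Call an array $(a_{n,k})$ of nonnegative random variables \emph{negligible} if $\sup_kc_ka_{n,k}\to0$ in probability for every nonnegative sequence $(c_k)$ that decreases faster than every power of $|k|$. The definition is unchanged if the supremum is replaced by a sum, or if $a_{n,k}$ is multiplied by a power of $|k|$.

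Let $\mathcal N_n(f)$ be either of the random seminorms $\sup_{[0,T]}|S_n(f,\cdot)|$ and $\|R_n^\xi(f,\cdot)\|_{[0,T]}$. We claim that $\mathcal N_n(f)\to0$ in probability for all smooth periodic $f$ if and only if $(\mathcal N_n(\chi_k))$ is negligible. The ``if'' part follows from the Fourier expansion of $f$. For the converse, let $f=\sum_k\eps_kc_k\chi_k$, where the $\eps_k$ are independent random signs, independent of everything else. This function is smooth for every choice of signs, so $\mathcal N_n(f)\to0$ in probability by dominated convergence. Reversing the sign $\eps_k$ changes $f$ by $\pm2c_k\chi_k$. Hence, given $(F,\xi)$, we have $\mathcal N_n(f)\ge c_k\mathcal N_n(\chi_k)$ with probability at least $1/2$, for each $k$. It follows that
\[
P\Bigl(\sup_kc_k\mathcal N_n(\chi_k)>\delta\Bigr)\le2P(\mathcal N_n(f)>\delta)\to0,
\]
which proves the claim.

The two seminorms are linked by the identity
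\[
S_n(\chi_k,t)=\int_{(0,t]}e^{ik\lambda_0F(s)}\,dR_n^\xi(\chi_k,s).
\]
Let $M_{n,k}$ be the supremum over $t\le T$ of the modulus of this integral, with $Z$ in place of $F$. By (\ref{abel}), each of $M_{n,k}$ and $\sup_{[0,T]}|S_n(\chi_k,\cdot)|$ is at most $1+|k|\lambda_0|\eta|_{1,[0,T]}$ times the other. So these two arrays are negligible together.

Put $b_{n,k}=\|R_n^\xi(\chi_k,\cdot)\|_{[0,T]}$, and apply Lemma \ref{L:twosided} conditionally on $\xi$. This gives
\begin{gather*}
E\Bigl[\sum_kc_kM_{n,k}\Bigm|\xi\Bigr]\le C\sum_kc_kk^8b_{n,k},\\
P\Bigl(\sup_kc_kk^8M_{n,k}>c\delta\Bigr)\ge c\,P\Bigl(\sup_kc_kb_{n,k}>\delta\Bigr).
\end{gather*}
Hence $(M_{n,k})$ is negligible if and only if $(b_{n,k})$ is. This proves that (ii) and (iii) are equivalent.

Clearly (i) implies (ii). For the converse, write a smooth function that is periodic in $x$ as $g(x,t)=\sum_k\hat g_k(t)\chi_k(x)$. The sequence $c_k=\sup_{[0,T]}|\hat g_k|+|\hat g_k|_{1,[0,T]}$ decreases faster than every power. By (\ref{abel}),
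\[
\sup_{[0,T]}|S_n(g,\cdot)|\le\sum_kc_k\sup_{[0,T]}|S_n(\chi_k,\cdot)|,
\]
and the right side tends to zero in probability under (ii).
\end{proof}

\begin{example}\label{ex:fbm}
Let $\xi$ be a fractional Brownian motion with Hurst parameter $H$, independent of $F$. Then $(\xi,g)$ is admissible for all $g\in C^{2,1}$ if and only if $H>1/4$.

Indeed, $n^{2H-1}V_n^2(T)\to T$ in probability, so the necessary condition (\ref{condA}) holds exactly when $H>1/4$. For $H\ge1/2$, Theorem \ref{T:main}(i) applies; when $H=1/2$, the process $Q_n^\xi$ is a martingale with variance $O(1/n)$.

For $1/4<H<1/2$, write $\xi=Y+\eta$ as in Section \ref{S:gauss}, with $Y$ driven by a noise independent of $(F,\eta)$. Assume that $g$ has compact support, and condition on $(F,\eta)$. Then $S_n(t)=\sum_{m\le nt}e_m(f_m,Y+\eta)$ with deterministic $f_m=g_m(F(t_m)+\cdot)$. Split this sum as in (\ref{split}). The part with $\eta$ frozen is $O(n^{1/2-2H})$ in $L^2$, uniformly on compacts, by Proposition \ref{P:max}. The other two parts tend to zero by (\ref{crude}), since $\eta$ has bounded variation. Corollary \ref{C:reduce} now applies.
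\end{example}

\begin{example}\label{ex:spikes}
We construct a deterministic $\xi$ that satisfies (\ref{condA}) and $R_n^\xi(f,\cdot)\approx0$ for all smooth $f$, but not Theorem \ref{T:indep}(iii).

Take primes $n_k\ge2^{100k}$ with $n_{k+1}>2n_k$. Put $d_k=n_k^{-1/3}$, $r_k=\lceil n_k^{2/3}/k\rceil$ and $J_k=[2^{-k},\frac32 2^{-k}]$. Assign values in $\{0,d_k\}$ to the points $j/n_k\in J_k$, starting from $0$, in cycles of $8r_k$ steps. In the first half of a cycle the value switches exactly at the even $j$, and in the second half exactly at the odd $j$. Use as many complete cycles as fit, and give the remaining points the value $0$. At each point with value $d_k$, center a tent function of height $d_k$ and half-width at most $n_k^{-3}$; call these the tents of level $k$. List all tents in order of level, with heights $a_i$ and half-widths $w_i$, and arrange that $w_{i+1}\le w_i/2$. Their sum $\xi$ is continuous.

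A tent of level $k$ can contain a point of the grid of mesh $1/n$ only if $n=n_k$ or $n\ge2n_k$. Each tent contributes at most $2a_i^2$ to $V_n^2$, so $V_n^2(T)\le Cn^{1/3}$.

If $n\ge2n_k$, a tent of level $k$ is at distance more than $1/n$ from all others, and so contributes separately to $R_n^\xi(f,\cdot)$. If $nw_i<1/2$, it contains at most one grid point, and the terms (\ref{edges}) from the two adjacent intervals cancel. If $nw_i\ge1/2$, it contributes at most $Ca_i^2/(nw_i)$. The sum of these last bounds tends to zero as $n\to\infty$, since $a_i\to0$ and $w_{i+1}\le w_i/2$. An unfinished pair of cancelling terms contributes $O(\max_j\Delta\xi_j^2)$.

If $n=n_k$, level $k$ contributes $\frac12f''(0)$ times a sawtooth of height of order $1/k$, plus an error $O(2^{-k}n_kd_k^3)=O(2^{-k})$. Thus $R_n^\xi(f,\cdot)\to0$ uniformly.

The period $\tau_k$ of the sawtooth is of order $n_k^{-1/3}/k$. Each period contributes at least $ck^{-2}\tau_k^{1/2}$ to the square of the seminorm. Hence
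\[
[R_{n_k}^\xi(x^2,\cdot)]_{[0,1]}^2\ge c\,2^{-k}k^{-2}\tau_k^{-1/2}\to\infty .
\]
\end{example}

\section{Optimality of the exponents}

In the next three examples, $n_k=2^{2^k}$ for $k\ge1$, and $g(x)=x^2$. We use the following elementary fact about lacunary series. If $0<\gamma<1$, $|\xi_k|\le n_k^{-\gamma}$, and $\xi_k$ has Lipschitz constant at most $n_k^{1-\gamma}$, then $\sum_k\xi_k$ is $\gamma$-H\"older. In particular, it has locally finite $1/\gamma$-variation.

\begin{example}[Deterministic, $p=2$]\label{ex:2}
Let $\varphi$ have period $4$, take the values $0,0,1,1$ at $0,1,2,3$, and be linear between integers. Put $\xi_k(t)=n_k^{-1/2}\varphi(n_kt)$ and $\xi=\sum_k\xi_k$. On the grid with $n=n_k$, the terms $\xi_i$ with $i>k$ vanish, and $Q_n^{\xi_k}(1)=1/2$. The terms with $i<k$ change this value by $O((n_{k-1}/n_k)^{1/2})$. So $Q_{n_k}^\xi(1)\to1/2$, and $(\xi,x^2)$ is not admissible by Corollary \ref{C:reduce}.
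\end{example}

\begin{example}[Adapted, $p=4/3$]\label{ex:43}
On the grid with $n=n_k$, put $\xi_k(t_m)=n^{-3/4}\operatorname{sgn}\Delta F_{m-1}$ for odd $m\ge3$. Put $\xi_k=0$ at all other grid points, and interpolate linearly. On $[t_{m-1},t_{m+1}]$ this path is known at time $t_{m-1}$. Hence $\xi=\sum_k\xi_k$ is adapted and $3/4$-H\"older, and $Q_n^\xi\approx0$. For $n=n_k$,
\[
\sum_{j=1}^n(-1)^j\Delta F_j\,\Delta(\xi_k)_j=-n^{-3/4}\sum_{\substack{3\le m<n\\ m\text{ odd}}}(\Delta F_m+\Delta F_{m+1})\operatorname{sgn}\Delta F_{m-1}.
\]
This is bounded in $L^2$. For a centered Gaussian pair, $E[V\operatorname{sgn}U]=(2/\pi)^{1/2}E[UV]/\|U\|_2$. So (\ref{signs}) shows that the mean of the sum is at least $c>0$, and the sum does not tend to zero in probability. The terms $\xi_i$ with $i>k$ vanish on the grid, and those with $i<k$ contribute $O((n_{k-1}/n_k)^{1/4})$ in $L^2$. By (\ref{square}) and (\ref{x2}), $(\xi,x^2)$ is not admissible.
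\end{example}

\begin{example}[An adapted Brownian motion]\label{ex:bm}
Let $\xi(t)=\int_{\R\times[0,t]}\psi\,dW$, where
\[
\psi(y,s)=\sum_{k\ge1}2^{-k/2}n_k^{1/4}(-1)^{\lceil n_ks\rceil}1_{\{1\le n_k^{1/2}y<2\}} .
\]
Since $\int\psi(y,s)^2dy=1$, this is an $\{\cF_t\}$-Brownian motion. We have
\[
E\sum_{j=1}^n(-1)^j\Delta F_j\Delta\xi_j=\int_0^1(-1)^{\lceil ns\rceil}\int_\R G(y,\lceil ns\rceil/n-s)\,\psi(y,s)\,dy\,ds .
\]
For $n=n_k$, the $k$th term of $\psi$ contributes $c\,2^{-k/2}n_k^{1/4}$, by scaling. In absolute value, the $i$th term contributes at most $n_i^{1/4}$ if $i<k$, and at most $Cn_k^{1/2}n_i^{-1/4}$ if $i>k$. So the mean of $Q_{n_k}^X(1)-Q_{n_k}^F(1)$ tends to infinity. These variables are quadratic in a Gaussian family, so their $L^2$ and $L^4$ norms are comparable. By the Paley--Zygmund inequality they are not tight. Consequently, the sums $I_n^X(2x,1)$ are not tight.
\end{example}

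It remains to show that an anticipating perturbation requires more than two derivatives.

\begin{prop}\label{P:antic}
Let $1\le p<2$ and $\alpha=p/2$. There are a function $g\in C^{2+\alpha,1}$, not depending on $t$, and a continuous process $\xi$ of finite $p$-variation, which is a function of $F$, such that the sums $I_n^X(g',1)$ are not tight.
\end{prop}

\begin{proof}
\emph{Step 1: the function.} Let $b$ be a multiple of $4$ with $\pi/(b^{1-\alpha}-1)\le1/4$. Take $g''=\phi$, where $\phi(x)=\sum_{k\ge1}b^{-\alpha k}\cos(b^kx)$ is the $\alpha$-H\"older Weierstrass function. For every $x$ and $k$, one of the shifts $y=\pi b^{-k}$ and $y=\pi b^{-k}/2$ changes $\cos(b^kx)$ by at least $1/2$. The later terms of $\phi$ do not change, and the earlier ones change by at most $b^{-\alpha k}/4$ in total. For this shift, $|\phi(x+y)-\phi(x)|\ge b^{-\alpha k}/4$.

Let $\mathcal Y$ be the set of all these shifts. For every continuous path $x$, every interval $I$ and every $\delta\in(0,1]$, there is then a $y\in\mathcal Y$ with $y\le\delta$ and
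\begin{equation}\label{weier}
\int_I|\phi(x(t)+y)-\phi(x(t))|^2dt\ge c\,\delta^{p}|I| .
\end{equation}

\emph{Step 2: an unbounded family of integrals.} For $0<\eps\le1$, let $\mathcal Z_\eps$ be the countable set of paths
\[
z(t)=\sum_Iy_I\min\{1,j\operatorname{dist}(t,\R\setminus I)\}.
\]
Here $j$ is a positive integer, $I$ runs over finitely many nonoverlapping dyadic subintervals of $[0,1]$, and $y_I\in\mathcal Y$ satisfies $y_I\le\eps|I|^{1/p}$. These paths are piecewise linear, with $|z|\le\eps$ and $|z|_{p,[0,1]}^p\le2\sum_Iy_I^p\le2\eps^p$. We claim that, for every continuous deterministic path $x$,
\begin{equation}\label{unbounded}
\sup_{z\in\mathcal Z_\eps}\int_0^1\phi(x+z)\,dB=\infty\quad\text{a.s.}
\end{equation}

For each dyadic $I$, choose $y_I$ by (\ref{weier}) with $\delta=\eps|I|^{1/p}$. Then
\[
\int_I\{\phi(x+y_I)-\phi(x)\}\,dB=\sigma_IN_I,\qquad\sigma_I\ge c\,\eps^{p/2}|I|,
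\]
where $N_I$ is standard normal. Fix $M>0$ and a nondyadic $t$, and let $I$ shrink to $t$. The covariance of $N_I$ with any fixed $B(s)$ is at most $|I|^{1/2}$ in absolute value. So $N_I$ is asymptotically independent of any finite number of values of $B$. By approximation, $P(\mathcal E\cap\{N_I>M\})\to P(\mathcal E)P(B(1)>M)$ for every event $\mathcal E\in\sigma(B)$. Taking $\mathcal E=\{\sup_{I\ni t}N_I\le M\}$ shows that this event is null.

By Fubini's theorem, the intervals with $N_I>M$ almost surely cover almost all of $[0,1]$. The maximal ones do not overlap, and finitely many of them have total length at least $1/2$. For this family, $\sum\sigma_IN_I\ge c\,\eps^{p/2}M/2$. On the other hand, for each of the countably many finite nonoverlapping families, letting $j\to\infty$ shows that $\int_0^1\phi(x)\,dB+\sum\sigma_IN_I$ is almost surely at most the supremum in (\ref{unbounded}). Since $M$ is arbitrary, (\ref{unbounded}) follows.

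\emph{Step 3: the perturbation.} We construct processes $\zeta_k$ that are functions of $F$ and take finitely many piecewise linear values. Start with $\zeta_0=0$ and $\eps_1=1$. Given $\zeta_{k-1}$ and $\eps_k$, apply (\ref{unbounded}) conditionally on $F$. This gives a finite set $\mathcal Z\subset\mathcal Z_{\eps_k}$ with
\[
P\Bigl(\max_{z\in\mathcal Z}\frac\kappa2\int_0^1\phi(F+\zeta_{k-1}+z)\,dB>k+1\Bigr)>\frac34 .
\]
Each pair $(\zeta_{k-1}+z,g)$ is admissible, by Theorem \ref{T:main}(i) and the observation after (\ref{x2}). By the joint convergence in Lemma \ref{L:crit}, there is an integer $\nu_k\ge k$ such that
\[
P\Bigl(\max_{z\in\mathcal Z}R_{\nu_k}^{F+\zeta_{k-1}+z}(g,1)>k+1\Bigr)>\frac34 .
\]
Let $z_k$ be the first maximizer, and put $\zeta_k=\zeta_{k-1}+z_k$.

The quantity $R_{\nu_k}^{X}(g,1)$ depends continuously on the path $X$. We can thus choose $\eps_{k+1}\le\eps_k/2$ so small that, with probability at least $3/4$, every change of $F+\zeta_k$ of uniform size at most $2\eps_{k+1}$ changes this quantity by less than $1$.

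The series $\xi=\sum_kz_k$ converges uniformly and in $p$-variation, and $|\xi-\zeta_k|\le2\eps_{k+1}$. Hence $P(R_{\nu_k}^{F+\xi}(g,1)>k)\ge1/2$ for every $k$. The result follows from (\ref{telescope}).
\end{proof}

\begin{corollary}\label{C:range}
Fix $p\ge1$ and $\alpha\in[0,1]$. Consider the pairs $(\xi,g)$ in which $\xi$ is continuous with locally finite $p$-variation and $g\in C^{2+\alpha,1}$.
\begin{enumerate}
\item[(i)] All such pairs with $\xi$ independent of $F$ are admissible if and only if $p<2$.
\item[(ii)] All such pairs with $\xi$ adapted are admissible if and only if $p<4/3$.
\item[(iii)] All such pairs are admissible if and only if $p<4/3$ and $\alpha>p/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a continuous path of locally finite $p$-variation, $V_n^r(T)\to0$ for every $r>p$. Sufficiency therefore follows from Theorem \ref{T:main}. Necessity follows from Example \ref{ex:2} in (i), from Example \ref{ex:43} in (ii), and from Example \ref{ex:43} and Proposition \ref{P:antic} in (iii).
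\end{proof}

\end{document}
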